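\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ex}{\mathcal E}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Zeros of modular forms without Faber polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudnick showed that for cusp forms of large weight $k$, with a fixed number $D$ of nontrivial zeros and bounded initial coefficients, the zeros are determined up to $O(1/k)$ by those of the truncated exponential polynomial of degree $D$. We give a short proof of this theorem. Division by a power of the discriminant moves the form into a space of bounded weight. There the binomial theorem shows that the form itself, as a function of $2kq$, is close to the truncated exponential, and Rouch\'e's theorem locates the zeros. The asymptotics of the Faber polynomials, on which the original proof rests, come out as a corollary.
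\end{abstract}

\maketitle

\section{Introduction}

Let $M_k$ denote the space of modular forms for $\SL(2,\Z)$ of weight
\[
k=12\ell+k',\qquad k'\in\{0,4,6,8,10,14\}.
\]
We view a form either as a function of $\tau$ in the upper half-plane $\HH$, or as a holomorphic function of $q=e^{2\pi i\tau}$ in the unit disc. Every $f\in M_k$ is divisible by the Eisenstein series $E_{k'}$ (with $E_0=1$), and the zeros of $f/E_{k'}$ are called the \emph{nontrivial} zeros of $f$. We are interested in their position, for large $k$, in the standard fundamental domain $\mathcal F$, taken with $-1/2\leq\re\tau<1/2$.

The answer depends on the family of forms. The zeros of Eisenstein series lie on the unit circle, by a theorem of Rankin and Swinnerton-Dyer \cite{RSD}, while those of cuspidal Hecke eigenforms become equidistributed in $\mathcal F$ \cite{R05,HS}. For the Miller basis
\[
f_{k,n}\equiv q^n \pmod{q^{\ell+1}},\qquad n=0,\dots,\ell,
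\]
the zeros are on the unit circle when $n=0$, by Duke and Jenkins \cite{DJ}, and also when $n/\ell$ is small, by Raveh \cite{Raveh} and by Chiriac and Jorza \cite{CJ}.

Rudnick \cite{R24} found a third kind of behavior at the other end of this basis. Fix $D\geq1$ and $C>0$, put $m=\ell-D$, and consider $f\in M_k$ with
\begin{equation}\label{eq:f}
f\equiv q^m\left(1+y_1q+\dots+y_Dq^D\right)\pmod{q^{\ell+1}},
\qquad |y_n|\leq C.
\end{equation}
Factor the truncated exponential as
\[
\Ex_D(t)=\sum_{n=0}^D\frac{t^n}{n!}=\prod_{r=1}^D(1-z_{D,r}t).
\]

\begin{thm}[Rudnick {\cite[Theorem 1.1]{R24}}]\label{thm:zeros}
Let $f$ be as in \eqref{eq:f}, with $k$ large in terms of $D$ and $C$. Then $f$ has exactly $D$ nontrivial zeros in $\mathcal F$. They are simple, and can be numbered so that
\[
\tau_r=\frac{i}{2\pi}\log(2kz_{D,r})+O\left(\frac1k\right),
\qquad r=1,\dots,D.
\]
The implied constant depends only on $D$ and $C$.
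\end{thm}

The formula is understood with a suitable branch of the logarithm, or equivalently modulo $\tau\mapsto\tau+1$; see \S\ref{sec:example}.

The proof in \cite{R24} goes through the Faber polynomial $F_f$, defined by $f=\Delta^\ell E_{k'}F_f(j)$, where $\Delta$ is the discriminant and $j$ is Klein's invariant. It estimates the coefficients of $\Delta^{-\ell}$ as sums over partitions, solves a triangular system for the coefficients of $F_f$ by induction, applies Ostrowski's perturbation theorem to the roots, and finally inverts $j$. Later work on these zeros also uses Faber polynomials. For Miller forms, Chiriac and Jorza \cite[\S5]{CJ} refine Rudnick's estimates so as to let $D$ grow slowly with $k$, and Zilka \cite{Zilka} gives exact formulas for the coefficients of $F_f$ and the first $D$ power sums of its roots.

Our purpose is to show that for fixed $D$ one need not compute $F_f$, or use $j$ at all. The truncated exponential is the limit of the form itself, once the zero at infinity is divided out.

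\begin{thm}\label{thm:limit}
Let $f$ be as in \eqref{eq:f}, and regard $g=f/\Delta^m$ as a function of $q$. For every $R>0$, as $k\to\infty$,
\[
g\left(\frac{t}{2k}\right)=\Ex_D(t)+O\left(\frac1k\right),
\qquad |t|\leq R,
\]
with an implied constant depending only on $D$, $C$ and $R$.
\end{thm}

The reason is that $g$ has weight $12D+k'$, which stays bounded. Hence $g$ is a combination of $D+1$ fixed forms, and for $q$ of size $1/k$ each of these may be replaced by its leading term.

Rudnick's results on Faber polynomials \cite[Theorem 1.2 and Corollary 1.3]{R24} are now consequences of the result on zeros:

\begin{cor}\label{cor:faber}
For $f$ as in \eqref{eq:f}, the roots of $F_f$ are $2kz_{D,r}+O(1)$, $r=1,\dots,D$, and
\[
\frac{F_f(2kt)}{(2k)^D}
=\sum_{n=0}^D\left(\frac1{n!}+O\left(\frac1k\right)\right)t^{D-n}.
\]
\end{cor}

We prove Theorem~\ref{thm:limit} in \S\ref{sec:limit}, and obtain Theorem~\ref{thm:zeros} and Corollary~\ref{cor:faber} from it in \S\ref{sec:zeros}. The only facts about modular forms that we use are the textbook ones in \S\ref{sec:background}. The scale $2k$ and the role of $\Ex_D$ are Rudnick's discoveries, and the coefficient estimate \eqref{eq:b} below is a variant of one in \cite[\S4]{R24}, with a shorter proof. Our contribution is to insert this estimate directly into a basis of bounded weight.

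\section{Background on modular forms}\label{sec:background}

\subsection{The Miller basis}\label{sec:basis}
We recall from \cite[Chapter VII, \S\S3--4]{Serre} that $\dim M_k=\ell+1$, and that
\[
\Delta=q-24q^2+\cdots\in M_{12}
\]
has no zeros in $\HH$. Normalize the Eisenstein series to have constant term $1$. The forms
\begin{equation}\label{eq:triangular}
\Delta^nE_4^{3(\ell-n)}E_{k'}=q^n+\cdots,\qquad n=0,\dots,\ell,
\end{equation}
are linearly independent, so they are a basis of $M_k$. This explains the divisibility by $E_{k'}$, and row reduction gives the Miller basis $f_{k,n}$. The coordinates of a form in the Miller basis are its Fourier coefficients of index $0,\dots,\ell$.

\subsection{Zeros}
Let $\rho=e^{2\pi i/3}$. For a nonzero form $h$ of weight $w$, the valence formula \cite[Chapter VII, Theorem 3]{Serre} reads
\begin{equation}\label{eq:valence}
\ord_\infty h+\frac12\ord_i h+\frac13\ord_\rho h
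+\sum_{\tau\in\mathcal F\setminus\{i,\rho\}}\ord_\tau h=\frac{w}{12}.
\end{equation}
In particular, $E_{k'}$ can vanish in $\mathcal F$ only at $i$ and $\rho$.

\section{Proof of Theorem~\ref{thm:limit}}\label{sec:limit}

Since $\Delta$ does not vanish in $\HH$ and $\ord_\infty f=m$, the quotient $g=f/\Delta^m$ lies in $M_w$, where $w=12D+k'$. Therefore
\begin{equation}\label{eq:g}
g=\sum_{n=0}^D b_nf_{w,n},
\end{equation}
where $b_n=[q^n]g$ is the coefficient of $q^n$ in $g$. As $k$ varies, $w$ takes only six values, so only finitely many functions $f_{w,n}$ occur. Hence, with a constant depending only on $D$,
\begin{equation}\label{eq:lead}
f_{w,n}(q)=q^n\bigl(1+O(|q|)\bigr),\qquad |q|\leq\tfrac12 .
\end{equation}

To find $b_n$, put $Y=1+y_1q+\dots+y_Dq^D$ and $u=q/\Delta-1=24q+\cdots$. By \eqref{eq:f} we have $g\equiv Y\cdot(1+u)^m \pmod{q^{D+1}}$, so the binomial theorem gives
\[
b_n=\sum_{s=0}^n\binom ms\,[q^n](Yu^s),\qquad 0\leq n\leq D.
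\]
The numbers $[q^n](Yu^s)$ are bounded in terms of $D$ and $C$, so the terms with $s<n$ contribute $O(k^{n-1})$. The term $s=n$ equals $\binom mn24^n$. As $24m=2k+O(1)$, we get
\begin{equation}\label{eq:b}
b_n=\frac{(2k)^n}{n!}\left(1+O\left(\frac1k\right)\right).
\end{equation}

Now take $q=t/(2k)$ with $|t|\leq R\leq k$, and substitute \eqref{eq:lead} and \eqref{eq:b} in \eqref{eq:g}:
\[
g\left(\frac t{2k}\right)
=\sum_{n=0}^D\frac{t^n}{n!}\left(1+O\left(\frac1k\right)\right)
=\Ex_D(t)+O\left(\frac1k\right).
\]
This proves the theorem. \qed

\section{Locating the zeros}\label{sec:zeros}

\subsection{Proof of Theorem~\ref{thm:zeros}}
The roots $\zeta_r=1/z_{D,r}$ of $\Ex_D$ are nonzero, and they are simple because
\[
\Ex_D'(\zeta_r)=\Ex_D(\zeta_r)-\frac{\zeta_r^D}{D!}=-\frac{\zeta_r^D}{D!}\neq0.
\]
So we can fix disjoint closed discs centered at the $\zeta_r$, none containing $0$, and a constant $c>0$, such that $|\Ex_D(t)|\geq c|t-\zeta_r|$ on the $r$-th disc. By Theorem~\ref{thm:limit} there is $A=A(D,C)$ such that, for large $k$,
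\[
\left|g\left(\frac t{2k}\right)-\Ex_D(t)\right|<\frac Ak
\]
on all these discs. For large $k$ the circle $|t-\zeta_r|=A/(ck)$ lies in the $r$-th disc, and on it $|\Ex_D(t)|\geq A/k$. By Rouch\'e's theorem, $g(t/(2k))$ has a zero inside this circle. Thus $g$, and with it $f$, vanishes at $D$ distinct nonzero points
\begin{equation}\label{eq:q}
q_r=\frac{1+O(1/k)}{2kz_{D,r}},\qquad r=1,\dots,D.
\end{equation}

Write $q_r=e^{2\pi i\tau_r}$ with $-1/2\leq\re\tau_r<1/2$. Taking logarithms in \eqref{eq:q} gives the stated formula for $\tau_r$. For large $k$ we have $\im\tau_r>1$, so the $\tau_r$ are distinct zeros of $f/E_{k'}$ in $\mathcal F\setminus\{i,\rho\}$. This form has weight $12\ell$ and order $\ell-D$ at infinity, so by \eqref{eq:valence} these $D$ zeros are simple and it has no others in $\mathcal F$. \qed

\begin{remark}
The simplicity of the roots of $\Ex_D$ is what produces the rate $1/k$. Ostrowski's inequality, as quoted in \S5.1 of the arXiv version of \cite{R24}, does not take simplicity into account, and by itself gives only $O(k^{-1/D})$.
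\end{remark}

\subsection{Proof of Corollary~\ref{cor:faber}}
Recall that $j=E_4^3/\Delta=1/q+744+\cdots$. Expanding $f$ in the basis \eqref{eq:triangular} and dividing by $\Delta^\ell E_{k'}$ shows that $F_f$ is monic of degree $D$. By \eqref{eq:q}, it vanishes at the points
\[
j(\tau_r)=\frac1{q_r}+O(1)=2kz_{D,r}+O(1).
\]
For large $k$ these are distinct, so they are all of its roots. Hence
\[
\frac{F_f(2kt)}{(2k)^D}=\prod_{r=1}^D\left(t-\frac{j(\tau_r)}{2k}\right)
\]
has coefficients within $O(1/k)$ of those of $\prod_r(t-z_{D,r})=t^D\Ex_D(1/t)$. \qed

\subsection{An example}\label{sec:example}
Let $D=1$ and $k=12\ell$, so that $z_{1,1}=-1$. Here $f_{12,0}=E_4^3-720\Delta$, $f_{12,1}=\Delta$ and $b_1=2k-24+y_1$, so \eqref{eq:g} becomes
\[
g=E_4^3+(2k+y_1-744)\Delta .
\]
At the zero we have $j(\tau_1)=744-2k-y_1$. Thus $1/q_1=-2k-y_1+O(1/k)$, and
\[
\tau_1\equiv\frac12+\frac{i}{2\pi}\log(2k)+\frac{iy_1}{4\pi k}
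+O\left(\frac1{k^2}\right)\pmod 1 .
\]
So the error term in Theorem~\ref{thm:zeros} cannot be improved in general. Moreover, for fixed nonreal $y_1$, the sign of $\im y_1$ decides which vertical side of $\mathcal F$ the zero approaches. This is why the branch of the logarithm cannot be fixed in advance.

\begin{thebibliography}{9}

\bibitem{CJ}
L.~Chiriac and A.~Jorza, \emph{The variation of zeros of the Miller basis}, arXiv:2605.09731 (2026).

\bibitem{DJ}
W.~Duke and P.~Jenkins, \emph{On the zeros and coefficients of certain weakly holomorphic modular forms}, Pure Appl. Math. Q. \textbf{4} (2008), 1327--1340.

\bibitem{HS}
R.~Holowinsky and K.~Soundararajan, \emph{Mass equidistribution for Hecke eigenforms}, Ann. of Math. (2) \textbf{172} (2010), 1517--1528.

\bibitem{RSD}
F.~K.~C.~Rankin and H.~P.~F.~Swinnerton-Dyer, \emph{On the zeros of Eisenstein series}, Bull. London Math. Soc. \textbf{2} (1970), 169--170.

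\bibitem{Raveh}
R.~Raveh, \emph{On the zeros of the Miller basis of cusp forms}, arXiv:2405.01184 (2024).

\bibitem{R05}
Z.~Rudnick, \emph{On the asymptotic distribution of zeros of modular forms}, Int. Math. Res. Not. (2005), no.~34, 2059--2074.

\bibitem{R24}
Z.~Rudnick, \emph{Zeros of modular forms and Faber polynomials}, Mathematika \textbf{70} (2024), no.~2, e12244. Numbering refers to arXiv:2308.08352.

\bibitem{Serre}
J.-P.~Serre, \emph{A Course in Arithmetic}, Graduate Texts in Mathematics 7, Springer, 1973.

\bibitem{Zilka}
A.~Zilka, \emph{Moments of the zeros of Faber polynomials of the Miller basis}, arXiv:2510.05737 (2025).

\end{thebibliography}

\end{document}
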